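# The distance formula for the hydrodynamic Chaplygin sleigh from Parseval's identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fedorov and García-Naranjo showed that the hydrodynamic Chaplygin sleigh passes from one limit circle to another. They computed the distance between the centres using a tabulated beta integral with complex parameters and identities for the Gamma function. We give a short proof without special functions. The displacement is one Fourier coefficient of a function of constant modulus. Up to a common factor, the Fourier coefficients of this function have the same moduli as those of an exponential, and Parseval's identity gives the factor.

## 1. Introduction

### The system and the theorem

The hydrodynamic Chaplygin sleigh [1] is a planar rigid body in a potential fluid, carrying a blade that cannot move sideways. Let $z\in\mathbb C$ be the contact point of the blade, $\phi$ the angle of the blade, $\omega$ its angular velocity and $v$ its forward velocity. The total inertia tensor is a positive definite matrix

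$$
\mathbb I=\begin{pmatrix}J&-L_2&L_1\\-L_2&M&Z\\L_1&Z&N\end{pmatrix}.
$$

The momenta are the components of $\mathbb I(\omega,v,0)^T$:

$$
k=J\omega-L_2v,\qquad p_1=Mv-L_2\omega,\qquad p_2=L_1\omega+Zv. \tag{1}
$$

The equations of motion are

$$
\dot k=-vp_2,\qquad \dot p_1=\omega p_2,\qquad \dot\phi=\omega,\qquad \dot z=ve^{i\phi}. \tag{2}
$$

As in [1], where $c$ is called $c_1$, put

$$
D=MJ-L_2^2,\qquad E=JZ^2+2ZL_1L_2+ML_1^2,
$$

$$
\alpha=-\frac{DZ}{E},\qquad c=\frac{\sqrt D\,(ZL_2+ML_1)}{E}.
$$

The theorem concerns the case $Z\neq0$. Positive definiteness then gives $D>0$ and $E=(Z,-L_1,0)\,\mathbb I\,(Z,-L_1,0)^T>0$, so $\alpha\neq0$. Solved for $\dot\omega$ and $\dot v$, the first two equations of (2) read

$$
D\dot\omega=-p_1p_2,\qquad D\dot v=kp_2. \tag{3}
$$

**Theorem** (Fedorov and García-Naranjo [1, Theorem 4.2]). *Let $Z\ne0$, and consider any motion in which $(\omega,v)$ is not constant. As $t\to-\infty$ and as $t\to+\infty$, the contact point winds onto a circle of radius $|L_1/Z|$ (a point if $L_1=0$). The distance $d$ between the centres of the two circles is independent of the initial conditions, and*

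$$
d^2=\frac{2\pi D}{Z^2}\cdot\frac{\alpha}{\alpha^2+c^2}\cdot\frac{\cosh\pi\alpha-\cos\pi c}{\sinh\pi\alpha}. \tag{4}
$$

### The known proof

The proof in [1] solves (3) explicitly and writes the displacement of the centre as a pair of improper integrals. A parity argument and three substitutions reduce these to two table entries. Together the entries form Cauchy's beta integral [2, (5.12.6)],

$$
\int_0^\pi(\sin x)^{\nu-1}e^{icx}\,dx
=\frac{\pi e^{i\pi c/2}}{2^{\nu-1}\,\nu\,B\!\left(\frac{\nu+c+1}{2},\frac{\nu-c+1}{2}\right)},
\qquad \operatorname{Re}\nu>0, \tag{5}
$$

which is needed at $\nu=1\pm i\alpha$. Formula (4) then follows from Euler's Beta–Gamma relation, the functional equation of $\Gamma$, and three applications of the reflection formula.

I know of no other proof of the theorem. Later work on this system treats circulation [3, 4] and control [5]. In [3], the corresponding distance in the presence of circulation is expressed through integrals that generalize the Beta function.

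### What is new

The contribution of this note is a simpler proof of the full theorem. The known proof evaluates a complex integral in terms of Gamma functions, which then disappear when the modulus is taken. We compute the modulus directly, so neither (5) nor any property of the Beta or Gamma function is needed. We use no complex analysis, no known series or product expansion, and no explicit solution of (3).

Beyond calculus and the basic theory of ordinary differential equations, the only result used is **Parseval's identity**. Let $I=(-\pi/2,\pi/2)$. For every bounded continuous $h:I\to\mathbb C$,

$$
\sum_{n\in\mathbb Z}|h_n|^2=\pi\int_I|h|^2\,du,
\qquad\text{where}\quad h_n=\int_I h(u)\,e^{2inu}\,du. \tag{6}
$$

Sections 2 and 3 contain the whole proof, starting from the equations of motion.

## 2. The integral

**Lemma.** *Let $\alpha\neq0$ and $c$ be real, and let $\phi:I\to\mathbb R$ satisfy $\phi'(u)=c+\alpha\tan u$. Then*

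$$
\left|\int_I e^{i\phi(u)}\,du\right|^2
=\frac{\pi\alpha}{\sinh\pi\alpha}\cdot\frac{2(\cosh\pi\alpha-\cos\pi c)}{\alpha^2+c^2}.
$$

*Proof.* Put $\lambda_n=\alpha+i(c+2n)$, which is never zero. We compare the Fourier coefficients of

$$
f(u)=e^{i\phi(u)}\qquad\text{and}\qquad g(u)=e^{\lambda_0u}.
$$

Since $i(1+e^{2iu})\tan u=e^{2iu}-1$, the equation $f'=i(c+\alpha\tan u)f$ can be written as

$$
(1+e^{2iu})f'=(\lambda_0e^{2iu}-\overline{\lambda_0})f.
$$

By the product rule, for every $n\in\mathbb Z$,

$$
\frac{d}{du}\Big[(1+e^{2iu})\,e^{2inu}f\Big]
=\lambda_{n+1}\,e^{2i(n+1)u}f-\overline{\lambda_n}\,e^{2inu}f .
$$

The bracket tends to $0$ at both ends of $I$, because $|f|=1$ and $e^{\pm i\pi}=-1$. Integration therefore gives $\lambda_{n+1}f_{n+1}=\overline{\lambda_n}f_n$. Hence **$|\lambda_nf_n|$ does not depend on $n$.**

The same is true for $g$. Direct integration gives $\lambda_ng_n=(-1)^n(e^{\pi\lambda_0/2}-e^{-\pi\lambda_0/2})$, so

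$$
|\lambda_ng_n|^2=2(\cosh\pi\alpha-\cos\pi c)>0. \tag{7}
$$

Thus there is a constant $\kappa$ such that $|f_n|^2=\kappa|g_n|^2$ for all $n$. Summing over $n$ and using (6), we find

$$
\kappa=\frac{\int_I|f|^2\,du}{\int_I|g|^2\,du}
=\frac{\pi}{\int_Ie^{2\alpha u}\,du}
=\frac{\pi\alpha}{\sinh\pi\alpha}.
$$

By (7), the equality $|f_0|^2=\kappa|g_0|^2$ is the assertion. ∎

## 3. Proof of the theorem

**Step 1: an angle as the time variable.** Set

$$
P=\frac{L_1p_1-Zk}{D},\qquad Q=\frac{p_2}{\sqrt D}.
$$

Equations (2) and (3) give, respectively,

$$
\dot P=\frac{(L_1\omega+Zv)\,p_2}{D}=Q^2,
\qquad
\dot Q=\frac{L_1\dot\omega+Z\dot v}{\sqrt D}=-PQ.
$$

Also,

$$
\alpha P+cQ=\frac{Z(Zk-L_1p_1)+(ZL_2+ML_1)\,p_2}{E}=\omega, \tag{8}
$$

because by (1) the coefficient of $v$ in the numerator is $0$ and that of $\omega$ is $E$. Since $Zv=\sqrt D\,Q-L_1\omega$, the pair $(P,Q)$ is a linear coordinate system on the $(\omega,v)$-plane.

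The quantity $P^2+Q^2$ is conserved, so the motion exists for all time. The line $Q=0$ consists of equilibria, so $Q$ never vanishes along our non-constant solution. Define $u=\arctan(P/Q)\in I$. Then

$$
\dot u=\frac{Q\dot P-P\dot Q}{P^2+Q^2}=Q=R\cos u,
$$

where $R=\operatorname{sgn}(Q)\sqrt{P^2+Q^2}$ is a nonzero constant. Hence $u$ is strictly monotone, and its limits as $t\to\pm\infty$ must be zeros of the cosine. So $t\mapsto u$ is a diffeomorphism from $\mathbb R$ onto $I$. Dividing (8) by $\dot u=Q$ gives

$$
\frac{d\phi}{du}=c+\alpha\tan u. \tag{9}
$$

**Step 2: the centres.** Consider the point $w=z-i(L_1/Z)e^{i\phi}$, which is fixed in the body frame. By (1) and (2),

$$
\dot w=\Big(v+\frac{L_1}{Z}\,\omega\Big)e^{i\phi}=\frac{\sqrt D}{Z}\,Q\,e^{i\phi},
\qquad\text{so}\qquad
\frac{dw}{du}=\frac{\sqrt D}{Z}\,e^{i\phi}.
$$

This derivative is bounded, so $w$ has a limit at each end of $I$. By (9), $\phi=cu-\alpha\ln\cos u+\text{const}$, so $|\phi|\to\infty$ at each end. It follows that $z=w+i(L_1/Z)e^{i\phi}$ winds onto the circles of radius $|L_1/Z|$ centred at the two limits of $w$. The distance between these centres satisfies

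$$
d^2=\frac{D}{Z^2}\left|\int_Ie^{i\phi(u)}\,du\right|^2.
$$

By (9) the Lemma applies, and it gives (4). ∎

## 4. Credit for the ingredients

The idea of following the body point $w$ is from [1, Proposition 4.1]. Up to a shift and a sign, $u$ is the last integration variable used in [1]; here it arises directly as a polar angle in the reduced phase plane.

Obtaining recurrences for trigonometric integrals by integration by parts is classical, as for the Wallis integrals. In the variable $-e^{2iu}$, our $f$ is a constant multiple of a pure Fisher–Hartwig symbol. The Fourier coefficients of such symbols are usually written as quotients of Gamma functions [6, (1)]; see [7, §6.2] for a recent use of a recurrence in that setting. Applying Parseval's identity to an exponential is a textbook way to sum $\sum_n(n^2+a^2)^{-1}$.

The step that I have not seen elsewhere is the comparison of $f$ with $g$. The recurrence preserves $|\lambda_nf_n|$, and $|f|=1$ supplies the normalization. This determines the modulus of the integral, which is what the theorem requires, without ever computing its argument.
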